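# Generalized Demazure modules of level two: presentations, flags and counterexamples

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathfrak g$ be a simply-laced complex simple Lie algebra with root system $R$, root lattice $Q$ and weight lattice $P$. Normalize $(\alpha,\alpha)=2$, and write $f_{\alpha,k}=f_\alpha\otimes t^k$ for $\alpha\in R^+$.

For dominant $\lambda$, the local Weyl module $W(\lambda)$ is the $\mathfrak g[t]$-module generated by a vector $w_\lambda$ of weight $\lambda$ killed by $\mathfrak n^+[t]$, $t\mathfrak h[t]$ and all $f_i^{(\lambda,\alpha_i)+1}$. It is a level one Demazure module. For dominant $\lambda,\mu$ put
$$\sigma=\lambda+\mu,\qquad \xi=\lambda-\mu,\qquad n_\alpha=\max\{(\lambda,\alpha),(\mu,\alpha)\},$$
$$D(\lambda,\mu)=U(\mathfrak g[t])(w_\lambda\otimes w_\mu)\subset W(\lambda)\otimes W(\mu),\qquad V(\lambda,\mu)=W(\sigma)/\langle f_{\alpha,n_\alpha}w_\sigma:\alpha\in R^+\rangle .$$
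There is a natural surjection $\varphi:V(\lambda,\mu)\to D(\lambda,\mu)$.

**Previous results.** Chari, Davis and Moruzzi [CDM] treated type $D_n$ and pairs $(\lambda_1+\nu,\lambda_2+\nu)$ with $(\lambda_1,\lambda_2)$ *interlacing*. They proved that $\varphi$ is an isomorphism and that $D(\lambda,\mu)$ has a level two Demazure flag. Interlacing pairs in type $A$ are treated in [BCM, CDM].

Khoroshkin and Makedonskyi [KM, Theorem A] prove the presentation when $\xi$ is dominant, which covers all pairs for $\mathfrak{sl}_2$. They work in type $A$ and note that their proof applies in all simply-laced types. Related families appear in [BCSW, R].

In [CDM] it is suggested that $\varphi$ is always an isomorphism. It is also suggested there that the graded limits of the remaining Hernandez–Leclerc modules of type $D_n$ have level two Demazure flags. We extend the main theorem of [CDM] and disprove both suggestions.

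**Theorem 1.** *In every simply-laced type, $\varphi$ is an isomorphism if either*

*(a) $|(\xi,\alpha)|\le 2$ for all $\alpha\in R^+$, or*

*(b) $(\xi,\alpha)\ge -1$ for all $\alpha\in R^+$.*

*In case (b), $D(\lambda,\mu)$ has a level two Demazure flag.*

Up to interchanging $\lambda$ and $\mu$, the pairs of [CDM] satisfy both (a) and (b), and in addition $|(\xi,\alpha_i)|\le1$ for all $i$. A dominant $\xi$ satisfies (b).

To describe case (a), use the affine Borel subalgebra $\mathfrak b=\hat{\mathfrak h}\oplus\mathfrak n^-\oplus t\mathfrak g[t]$. Let $D[\kappa]=U(\mathfrak b)v_\kappa$ be the Demazure module of extremal weight $\kappa$. For $x\in P$ put $\hat x=\Lambda_0+x-\frac12(x,x)\delta$. Let $\Psi=\{\beta\in R^+:|(\xi,\beta)|=2\}$. For a set $S\subset\Psi$ of pairwise orthogonal roots put
$$\kappa_S=\hat\lambda+\hat\mu-\sum_{\beta\in S}\tilde\beta,\qquad \tilde\beta=\beta-\tfrac12(\sigma,\beta)\delta .$$

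**Theorem 2.** *Assume (a). For each $r$, the weights $\kappa_S$ with $|S|=r$ are extremal weights of a single irreducible level two module. The module $D(\lambda,\mu)$ has a filtration with quotients*
$$E_r=\sum_{|S|=r}D[\kappa_S],\qquad r=0,1,2,\dots$$
*It has a level two Demazure flag if and only if $\xi$ does not take both values $2$ and $-2$ on $R^+$.*

The crystal of $E_r$ is the union of the corresponding Demazure crystals, so Theorem 2 determines the graded character.

**Theorem 3.** *In each of the types $A_n$ ($n\ge11$), $D_n$ ($n\ge6$), $E_6$, $E_7$, $E_8$ there are infinitely many pairs $(\lambda,\mu)$ for which $\varphi$ is not injective.*

**Corollary 4.** *Let $\mathfrak g$ have type $D_n$, let $I_0\sqcup I_1$ be the bipartition of its nodes, and let $\sum c_i\alpha_i\in R^+$. The Hernandez–Leclerc module [HL] with highest monomial $\prod_{I_0}Y_{i,0}^{c_i}\prod_{I_1}Y_{i,3}^{c_i}$ has graded limit $D(\sum_{I_0}c_i\omega_i,\sum_{I_1}c_i\omega_i)$. This limit has a level two Demazure flag if and only if at most one $c_i$ equals $2$.*

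The case where all $c_i\le1$ is in [CDM]. We do not decide whether $\varphi$ is always injective in types $A_2,\dots,A_{10},D_4,D_5$. The counterexamples involve sufficiently large parameters, which we do not bound.

## 2. Quoted results

Let $\mathbb L$ be the direct sum of the irreducible integrable level one modules, normalized so that its extremal vectors $v_x$ ($x\in P$) have weights $\hat x$. Put $f_\alpha(z)=\sum_{k\in\mathbb Z}f_{\alpha,k}z^{-k-1}$, and let $f^+_\alpha(z)$ be the part with $k\ge0$.

**(F1)** $W(\lambda)=U(\mathfrak g[t])v_\lambda$ [FL]. On $\mathbb L$ we have $f_\alpha(z)^2=0$. The series $f_\alpha(z)v_x$ begins with a nonzero multiple of $z^{-(x,\alpha)}v_{x-\alpha}$.

**(F2)** For all $r$, the series $f^+_\alpha(z)^rw_\sigma$ has a pole of order at most $(\sigma,\alpha)$. For $\mathfrak{sl}_2$ these relations generate the annihilator of $w_\sigma$ in $U(\mathfrak n^-[t])$ [CP, §6].

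**(F3)** If $\kappa$ has level two and dominant finite part $\nu$, then $D[\kappa]$ is a grade shift of $D_2(\nu)=W(\nu)/\langle f_{\alpha,\lceil(\nu,\alpha)/2\rceil}w_\nu\rangle$ [CV, BCM].

**(F4)** The Demazure submodules of an irreducible module $L(\Lambda)$ are spanned by subsets of one basis, and $D[u\Lambda]\cap D[u'\Lambda]=\sum_{v\le u,u'}D[v\Lambda]$ [Ka, L].

**(F5)** Some $\hat{\mathfrak g}$-map from $\mathbb L\otimes\mathbb L$ to the irreducible module with extremal weight $\hat x+\hat y$ is nonzero on $v_x\otimes v_y$ [Ku, Ma].

**(F6)** In finite type, the annihilator in $U(\mathfrak n^-)$ of an extremal vector of weight $\zeta$ is generated by the elements $f_\alpha^{\max\{0,(\zeta,\alpha)\}+1}$ [J1, Theorem 3.4].

We abbreviate $V=V(\lambda,\mu)$ and $D=D(\lambda,\mu)$, and call the generator of $V$ simply $w$. Applying $t\mathfrak h[t]$ shows that $f_{\alpha,k}w=0$ for all $k\ge n_\alpha$.

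## 3. Proof of Theorem 3

We find two vectors with proportional images in $D$ and construct a functional on $V$ showing that they are not proportional in $V$.

### 3.1. Correlation functions

We use the functional model of Feigin and Stoyanovsky ([FS]; see [AK] for general type). Put $\mathfrak N=\mathfrak n^-[t^{\pm1}]$. Let $A$ be a finite set coloured by Dynkin nodes, $a\mapsto i(a)$. Its *weight* is $\eta=\sum_a\alpha_{i(a)}$.

Let $\mathcal O_A=\mathbb C[z_a^{\pm1}:a\in A]$. Let $\mathcal S_A\subset\mathcal O_A$ consist of the functions that

- are symmetric in the variables of each colour, and
- vanish on $z_a=z_b=z_c$ whenever $a,b,c$ are distinct, $i(a)=i(b)$, and $i(c)$ is equal or adjacent to $i(a)$.

Each $g\in\mathcal S_A$ defines a functional $\Phi_g$ on $U(\mathfrak N)_{-\eta}$. For any ordering of $A$,
$$\Phi_g\big(f_{i(a_1)}(z_{a_1})\cdots f_{i(a_m)}(z_{a_m})\big)=g\Big/\prod_{i(a)<i(b)\text{ adjacent}}(z_a-z_b),$$
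expanded in $|z_{a_1}|\gg\dots\gg|z_{a_m}|$. Every matrix coefficient between weight vectors of $\mathbb L\otimes\mathbb L$ has this form. The vanishing conditions express the Serre relations and $f_i(z)^3=0$.

A *cluster* is a subset $c\subset A$ whose weight is a root $\beta$ or is $2\alpha_i$. Put $X_c(y)=f_\beta(y)$ or $f_i(y)^2$ respectively, and define
$$\operatorname{res}_c:\mathcal S_c\to\mathbb C[y^{\pm1}],\qquad g\mapsto\Phi_g(X_c(y)).$$
For weight $2\alpha_i$ this is $g(y,y)$.

Multiplication by power sums is dual to the adjoint action of $\mathfrak h[t^{\pm1}]$. Hence $\operatorname{res}_c$ is linear over symmetric Laurent polynomials, which act on the target through $z_a\mapsto y$. Put $\mathcal T_B=\mathcal O_B\mathcal S_B$ for $B\subset A$. Since $\mathcal O_c$ is free over its symmetric subring, $\operatorname{res}_c$ extends to an $\mathcal O_c$-linear map on $\mathcal T_c$.

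If $A=C\sqcup C'$ and $d=\prod_{a\in C,b\in C'}(z_a-z_b)$, then
$$d^2(\mathcal T_C\otimes\mathcal T_{C'})\subset\mathcal T_A\subset\mathcal T_C\otimes\mathcal T_{C'}.\tag{1}$$
The second inclusion is clear. For the first, let $h\in d(\mathcal S_C\otimes\mathcal S_{C'})$. It satisfies all the vanishing conditions, and
$$dh=\sum_{C_1}\ \prod_{a\in C,\ b\notin C_1}(z_a-z_b)\cdot h(z_{C_1};z_{A\setminus C_1}).$$
Here $C_1$ runs over the subsets with the same weight as $C$, and only $C_1=C$ contributes. Expand the product in monomials in its first group of variables. The coefficient of each monomial in the whole sum lies in $\mathcal S_A$, so $dh\in\mathcal T_A$.

A *packing* $\pi$ is a set of disjoint clusters, and $|\pi|$ denotes their union. By (1) it defines an $\mathcal O_A$-linear map
$$\operatorname{res}_\pi=\bigotimes_{c\in\pi}\operatorname{res}_c:\ \mathcal T_A\to\mathbb C[y_c^{\pm1}:c\in\pi]\otimes\mathcal O_{A\setminus|\pi|}.$$
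If $\pi=\{c_1,\dots,c_s\}$ partitions $A$ and $g\in\mathcal S_A$, then for certain $m_{kl}\ge0$,
$$\Phi_g\big(X_{c_1}(y_1)\cdots X_{c_s}(y_s)\big)=\pm\operatorname{res}_\pi(g)\prod_{k<l}(y_k-y_l)^{-m_{kl}},\qquad |y_1|\gg\dots\gg|y_s|.\tag{2}$$
To see this, expand the denominators joining different clusters and use the linearity of $\operatorname{res}_c$. In particular $\Phi_g$ kills $U(\mathfrak N)f_{\beta,k}$ for $k\gg0$, so the sums implicit in $f_i(y)^2$ are finite.

### 3.2. An extension lemma

Declare some clusters *marked*, and give each marked cluster an integer bound $b_c$. In this subsection, packings consist of marked clusters. Call $g\in\mathcal T_A$ *$B$-good* if, for every packing $\pi$ with $|\pi|=B$ and every $c\in\pi$, the function $\operatorname{res}_\pi(g)$ has a pole of order at most $b_c$ in $y_c$.

**Lemma 5.** *If $g_0\in\mathcal T_A$ is $A$-good, there is $g\in\mathcal T_A$ that is $B$-good for every $B\subset A$ and satisfies $\operatorname{res}_\pi g=\operatorname{res}_\pi g_0$ whenever $|\pi|=A$.*

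*Proof.* Treat the proper subsets $B$ one at a time, in order of decreasing size. Let $\mathcal B$ consist of $A$ and the subsets already treated. It is closed under enlargement. Suppose $g$ is good for every member of $\mathcal B$. Put
$$G=\{B\text{-good elements of }\mathcal T_A\},\qquad J=\bigcap_{|\pi|\in\mathcal B}\ker\operatorname{res}_\pi .$$
It suffices to prove $g\in G+J$, since we may then replace $g$ by its summand in $G$.

Both $G$ and $J$ are modules over $\mathcal R=\mathbb C[z_a:a\in B]\otimes\mathcal O_{A\setminus B}$. So it suffices to find, for each closed point $p$ of $\operatorname{Spec}\mathcal R$, an element $e\in\mathcal R$ with $e(p)\neq0$ and $eg\in G+J$.

Let $C=\{a:p_a=0\}\subset B$ and $C'=A\setminus C$. Take $e=d^3\prod_{b\in C'}z_b^N$ with $d$ as in (1) and $N$ large. Then $e(p)\ne0$. By (1), multiplication by $e$ maps $\mathcal T_C\otimes\mathcal T_{C'}$ into $d\,\mathcal T_A$, which is killed by $\operatorname{res}_\pi$ whenever a cluster of $\pi$ meets both $C$ and $C'$. So only packings without such a cluster matter.

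Let $G_C\subset\mathcal T_C$ be the space of $C$-good elements. Write
$$g=g'+\sum_k q_k\otimes h_k,\qquad g'\in G_C\otimes\mathcal T_{C'},$$
with the $q_k\in\mathcal T_C$ linearly independent modulo $G_C$.

A relevant packing with union $B$ contains a partition of $C$. So $eg'$ satisfies the bounds for its clusters in $C$. For large $N$ it also satisfies those for its clusters in $C'$. Thus $eg'\in G$.

Now let $\pi$ be a relevant packing with $|\pi|\in\mathcal B$, and let $\pi'$ consist of its clusters in $C'$. Then $C\cup|\pi'|\in\mathcal B$. Goodness of $g$ for this set implies that $(1\otimes\operatorname{res}_{\pi'})g$ has its first tensor factor in $G_C$. Hence $\operatorname{res}_{\pi'}h_k=0$ for all $k$, and so $e(g-g')\in J$. ∎

Suppose that $g_0\in\mathcal S_A$ and that the marks and bounds depend only on the weights of clusters. Averaging over colour-preserving permutations then lets us take $g\in\mathcal S_A$.

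### 3.3. The configuration

Inside a subdiagram of type $D_6$, $E_6$ or $A_{11}$, with Bourbaki numbering, choose a subsystem $M$ as follows.

- $D_6$: $M=A_5$, with simple roots $(\beta_1,\dots,\beta_5)=(\alpha_1,\ \alpha_2+\alpha_3+\alpha_4,\ \alpha_5,\ \alpha_4+\alpha_6,\ \alpha_3)$. It consists of the roots of $D_6$ orthogonal to $(1,1,-1,-1,1,1)$.
- $E_6$: $M=A_5$, with $(\beta_1,\dots,\beta_5)=(\alpha_1,\ \alpha_3+\alpha_4,\ \alpha_2,\ \alpha_4+\alpha_5,\ \alpha_6)$. This is the image of the standard $A_5$ under $s_4s_2$.
- $A_{11}$: $M=A_5\times A_5$, on the index sets $\{1,2,5,6,9,10\}$ and $\{3,4,7,8,11,12\}$, with simple roots $\beta_j$ and $\beta'_j$.

In each case $M$ is parabolic. So $M=R\cap\gamma^\perp$ for some $\gamma\in P$, and every integral weight of $M$ is the restriction of an element of $P$.

Write weights of $A_5$ as six-tuples, and write $ab$ for the root $\beta_a+\dots+\beta_{b-1}$. Put
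$$T=\{13,24,56\},\qquad T^*=\{12,35,46\}.$$
Their sums are $\beta_1+2\beta_2+\beta_3+\beta_5$ and $\beta_1+\beta_3+2\beta_4+\beta_5$.

For $M=A_5$ put $S_1=T$ and $S_2=T^*$. For $M=A_5\times A_5$ put $S_1=T\sqcup T^*$ and $S_2=T^*\sqcup T$. Let $\eta_j$ be the sum of $S_j$. Let $\eta$ be the coefficientwise maximum of $\eta_1$ and $\eta_2$ in the basis $\{\alpha_i\}$. Then $\eta-\eta_j\in2Q^+$.

Choose $\lambda,\mu,\lambda^\circ,\mu^\circ\in P$, not yet dominant, with $\lambda+\mu=\lambda^\circ+\mu^\circ=\sigma$, such that:

- $\xi=\lambda-\mu$ restricts to $(1,-1,0,0,1,-1)$ on each factor of $M$;
- $\xi^\circ=\lambda^\circ-\mu^\circ$ restricts to $(1,1,0,0,1,-1)$ on the first factor, and to $(1,-1,0,0,1,1)$ on the second if there is one.

Define $n_\beta$ and $n^\circ_\beta$ from these two pairs as before. Call a root of $M^+$ *forbidden* if it involves $\beta_4$ or $\beta_2'$. The following hold.

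1. Each $S_j$ consists of orthogonal roots on which $\xi$ is nonzero. The sum $\omega=\sum_{\beta\in S_j}\operatorname{sgn}(\xi,\beta)\,\beta$ is independent of $j$. It equals $(1,-1,-1,1,1,-1)$ on each factor.
2. We have $n^\circ_\beta\le n_\beta$ for non-forbidden $\beta\in M^+$, with equality on $S_1$. The set $S_2$ contains a forbidden root.
3. Put $\omega^\circ=\sum_{\beta\in S_1}\operatorname{sgn}(\xi^\circ,\beta)\,\beta$. If roots $\theta_k\in M^+$ satisfy $\sum\theta_k\le\eta$ and $\sum\pm\theta_k=\omega^\circ$, then no $\theta_k$ is forbidden.

Properties 1 and 2 are read off from the tuples.

For property 3, the coefficients of $\omega^\circ$ in the simple roots of $M$ are, up to sign, those of $\eta_1$. So $\sum\theta_k-\eta_1$ is a nonnegative even combination of these roots. A forbidden $\theta_k$ would force $\eta_1+2\beta_4\le\eta$ or $\eta_1+2\beta'_2\le\eta$. For $M=A_5$ this fails because $\beta_2$ and $\beta_4$ both contain $\alpha_4$. For $A_5\times A_5$ it fails because $\eta$ and $\eta_1$ both have coefficient $2$ at $\alpha_4$ and at $\alpha_8$, while $\beta_2'$ contains $\alpha_4$ and $\beta_4$ contains $\alpha_8$.

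### 3.4. Two vectors and a functional

On a vector of finite weight $\sigma'$, let $Q_i$ act as the coefficient of $z^{-(\sigma',\alpha_i)}$ in $f_i(z)^2$. By (F1), $Q_i(v_x\otimes v_y)$ is a nonzero multiple of $v_{x-\alpha_i}\otimes v_{y-\alpha_i}$. Define operators on vectors of finite weight $\sigma$ by
$$m_j=Q_{i_1}\cdots Q_{i_s}\prod_{\beta\in S_j}f_{\beta,n_\beta-1},\qquad 2(\alpha_{i_1}+\dots+\alpha_{i_s})=\eta-\eta_j .$$
By (F1) and property 1,
$$m_1(v_\lambda\otimes v_\mu)\text{ and }m_2(v_\lambda\otimes v_\mu)\text{ are nonzero multiples of }v_{\lambda-(\eta+\omega)/2}\otimes v_{\mu-(\eta-\omega)/2}.\tag{3}$$

By property 2, $m_1(v_{\lambda^\circ}\otimes v_{\mu^\circ})$ is likewise a nonzero multiple of $v_{\lambda^\circ-(\eta+\omega^\circ)/2}\otimes v_{\mu^\circ-(\eta-\omega^\circ)/2}$. Let $\Phi_{g_0}$ be the matrix coefficient from $v_{\lambda^\circ}\otimes v_{\mu^\circ}$ to this vector, with $A$ of weight $\eta$. Then $\Phi_{g_0}(m_1)\ne0$.

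Mark the clusters of weight $\beta\in M^+$, with bound $n_\beta$. Mark all clusters of weight $2\alpha_i$, with bound $(\sigma,\alpha_i)$.

Suppose $\pi$ is a partition of $A$ into marked clusters with $\operatorname{res}_\pi g_0\neq0$. In (2), each $f_\beta(y)$ acts on one tensor factor, and each $f_i(y)^2$ acts once on each factor. So the roots occurring in $\pi$ satisfy the hypotheses of property 3, and none is forbidden. This has two consequences.

- $\Phi_{g_0}(m_2)=0$, since $S_2$ contains a forbidden root.
- $g_0$ is $A$-good. Placing a given cluster last in (2) bounds its pole order by $n_\beta^\circ\le n_\beta$ or by $(\sigma,\alpha_i)$.

Take $g\in\mathcal S_A$ from Lemma 5 and put $\Phi=\Phi_g$. By (2),
$$\Phi(m_1)\ne0=\Phi(m_2).\tag{4}$$
Again by (2), for every $a\in U(\mathfrak N)$ and every $\beta\in M^+$,
$$\Phi(af_\beta(z))\in z^{-n_\beta}\mathbb C[[z]],\qquad \Phi(af_i(z)^2)\in z^{-(\sigma,\alpha_i)}\mathbb C[[z]],\qquad\Phi(af_i(z)^3)=0.\tag{5}$$

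Replace $(\lambda,\mu)$ by $(\lambda+K\gamma,\mu-K\gamma)$. This preserves $\sigma$, the $n_\beta$ for $\beta\in M^+$, and (3), while all other $n_\beta$ tend to infinity with $K$. So for large $K$, (5) holds for every $\beta\in R^+$. Fix such a $K$. Modulo the left ideal generated by the $f_{\beta,k}$ with $k\ge n_\beta$, we may regard $m_1,m_2$ as finite elements of $U(\mathfrak N)$.

Now add $\nu\in P$ to both $\lambda$ and $\mu$, and transport $\Phi$ and the $m_j$ by the automorphism $f_{\beta,k}\mapsto f_{\beta,k+(\nu,\beta)}$. This preserves (3)–(5). For all sufficiently dominant $\nu$, the weights $\lambda,\mu$ are dominant and $m_1,m_2\in U(\mathfrak n^-[t])$.

It remains to show that $\Phi$ descends to $V=U(\mathfrak n^-[t])w$. Identify $U(\mathfrak n^-[t])$ with the $\mathfrak g[t]$-module induced from the character $\sigma$ of $(\mathfrak h+\mathfrak n^+)[t]$. Consider the following subspaces:

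- the span of the $f_{\beta,k}$ with $k\ge n_\beta$;
- for each $i$, the kernel of the map from $\mathbb C[f_{i,k}:k\ge0]$ to the $\mathfrak{sl}_2$ Weyl module of weight $(\sigma,\alpha_i)$.

They are stable under $(\mathfrak h+\mathfrak n^+)[t]$, map to zero in $V$, and contain its defining relations. So they generate the annihilator of $w$ as a left ideal of $U(\mathfrak n^-[t])$.

By (5), $\Phi$ kills the left ideal generated by the first subspace. For the second, write $f_i^+(z)=f_i(z)-f_i^-(z)$, where $f_i^-(z)$ is a power series commuting with $f_i(z)$. The binomial theorem and (5) show that $\Phi(af_i^+(z)^r)$ has a pole of order at most $(\sigma,\alpha_i)$. Now apply (F2).

So $\Phi$ is a functional on $V$. By (3), $(m_1-cm_2)w\in\ker\varphi$ for some scalar $c$. By (4), this vector is nonzero. ∎

## 4. Proof of Theorem 1(a) and Theorem 2

The next lemma generalizes a computation in [CDM]. It has an evident analogue with $\lambda$ and $\mu$ interchanged. Write $l_\alpha=(\lambda,\alpha)$.

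**Lemma 6.** *If $\beta\in R^+$, $(\xi,\beta)\ge2$ and $\lambda-\beta$ is dominant, then $v=f_{\beta,l_\beta-1}w$ satisfies the defining relations of $V(\lambda-\beta,\mu)$.*

*Proof.* Clearly $t\mathfrak h[t]v=0$. If $\beta-\alpha_i$ is a root, dominance gives $l_{\alpha_i}\ge1$, so $l_\beta-1\ge n_{\beta-\alpha_i}$. Also $l_\beta-1>0$. Hence $\mathfrak n^+[t]v=0$. The integrability relations hold because $V$ is finite-dimensional.

Let $k=\max\{(\lambda-\beta,\alpha),(\mu,\alpha)\}$. We must show $f_{\alpha,k}v=0$.

If $(\alpha,\beta)\le0$ or $(\xi,\alpha)\le0$, then $k\ge n_\alpha$, so $f_{\alpha,k}v=[f_{\alpha,k},f_{\beta,l_\beta-1}]w$. The bracket vanishes unless $(\alpha,\beta)=-1$. In that case it kills $w$, because $k+l_\beta-1\ge n_{\alpha+\beta}$.

Otherwise $k=l_\alpha-(\alpha,\beta)$. By (F2), for $\theta\in R^+$ and $0\le j<(\xi,\theta)$,
$$\sum_{p+q=j,\ p,q\ge0}f_{\theta,l_\theta-1-p}\,f_{\theta,l_\theta-1-q}\,w=0.\tag{6}$$
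If $\alpha=\beta$, take $\theta=\beta$ and $j=1$. If $\alpha=\beta+\gamma$ with $\gamma\in R^+$, take $\theta=\beta$ and $j=n_\gamma-l_\gamma<(\xi,\beta)$, and apply $f_{\gamma,n_\gamma}$. This gives
$$\sum_q f_{\beta,l_\beta-1-q}f_{\alpha,l_\alpha-1+q}w=0,$$
and only the term $q=0$ survives. If $\beta=\alpha+\gamma$, interchange $\alpha$ and $\beta$ in this argument. ∎

Now assume (a). Give $w$ the affine weight $\hat\lambda+\hat\mu$. We will filter $V$ by the norms of its weights, an idea of van der Kallen [vdK]. Put $N_r=|\hat\lambda+\hat\mu|^2+2r$, so that $|\kappa_S|^2=N_{|S|}$.

The roots $\tilde\beta$, for $\beta\in R$ with $(\sigma,\beta)$ even, form a finite root system $R_0$ with Weyl group $W_0$. Call $\tilde\beta$ positive if $\beta$ is, and order weights by the resulting dominance order. The elements $\psi_\beta=f_{\beta,(\sigma,\beta)/2}$ span the negative nilpotent subalgebra $\mathfrak u$ for $R_0$. Put $\psi_S=\prod_{\beta\in S}\psi_\beta$. Since
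$$(\hat\lambda,\tilde\beta)=-(\hat\mu,\tilde\beta)=(\xi,\beta)/2\in\{0,\pm1\},$$
the orbits $W_0\hat\lambda$ and $W_0\hat\mu$ are minuscule.

**Step 1. The $\kappa_S$ with $|S|=r$ are $W_0$-conjugate.**

Let $\Theta(\xi)=\{\beta\in R:(\xi,\beta)=2\}$. For $\beta\in\Theta(\xi)$,
$$\xi-\beta\text{ satisfies (a)},\qquad \Theta(\xi-\beta)=\Theta(\xi)\cap\beta^\perp.\tag{7}$$
Indeed, $(\xi-\beta,\alpha)\le1$ whenever $(\alpha,\beta)\ne0$. When $(\alpha,\beta)=-1$, this follows from $(\xi,\alpha+\beta)\le2$.

Any two elements of $\Theta(\xi)$ are joined by a chain in $\Theta(\xi)$ whose successive differences are roots. To see this, choose a positive system making $\xi$ dominant and climb to the highest root. The reflections in these differences fix $\xi$ and carry one element to the other.

By (7) and induction, such reflections act transitively on orthogonal $r$-tuples in $\Theta(\xi)$. The reflections $s_{\tilde\beta}$ with $\beta\in S$ account for the signs.

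**Step 2. If $|S|=|S'|$, then $D[\kappa_S]\cap D[\kappa_{S'}]$ is generated by extremal vectors lying in $U(\mathfrak u)v_{\kappa_S}\cap U(\mathfrak u)v_{\kappa_{S'}}$.**

Represent a weight by its finite part divided by its level. Dominant weights then lie in the closure of the alcove $\mathbf a$ containing $-\epsilon\rho$, for small $\epsilon>0$.

Let $u\mathbf a$ be the alcove containing $\sigma/2-\epsilon\rho$. No wall through $\sigma/2$ separates it from $\mathbf a$. So $u^{-1}W_0u$ is a standard parabolic subgroup $W_J$, and $u$ is minimal in $uW_J$.

By (a), no wall strictly separates $\sigma/2$ from $\lambda$ or from $\mu$. So $\lambda$ and $\mu$ lie in the convex set $W_0u\bar{\mathbf a}$. Since $\kappa_S\in W_0\hat\lambda+W_0\hat\mu$, the point representing $\kappa_S$ lies there too. Hence $\kappa_S=uz_S\Lambda^{(r)}$, with $z_S\in W_J$ and $\Lambda^{(r)}$ dominant.

Suppose $v\le uz_S$ and $v\le uz_{S'}$. If $s$ is simple and $sy>y$, the lifting property says that $v\le sy$ if and only if $\min(v,sv)\le y$. Apply this along a reduced word for $u$. We obtain $z$ such that, for $z'\in W_J$, we have $v\le uz'$ if and only if $z\le z'$. Thus $z\le z_S,z_{S'}$, so $z\in W_J$ and $v\le uz$. The extremal vector of weight $uz\Lambda^{(r)}$ lies in both $\mathfrak u$-modules, and (F4) gives the claim.

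**Step 3. $\varphi$ maps $Y=U(\mathfrak u)w$ isomorphically onto $X\otimes X'$, where $X=U(\mathfrak u)v_\lambda$ and $X'=U(\mathfrak u)v_\mu$.**

Write $\mathfrak u=\mathfrak a\oplus\mathfrak m\oplus\mathfrak a'$ according as $(\xi,\beta)=2,0,-2$. Put $H=U(\mathfrak u)/U(\mathfrak u)(\mathfrak m+\mathfrak a')\cong S(\mathfrak a)$. By (F6), $X=H/J$, where $J$ is generated by the $\psi_\beta^2$ with $\psi_\beta\in\mathfrak a$.

The graded module $J$ vanishes in degrees $0$ and $1$, and $\mathfrak a'$ lowers degree by one. So $\mathfrak a'$ kills these generators, and they generate $J$ over $\mathfrak a+\mathfrak m$.

Define $H'$ and $J'$ symmetrically. The tensor identity gives
$$H\otimes H'=\operatorname{Ind}_{\mathfrak a+\mathfrak m}^{\mathfrak u}H=U(\mathfrak u)/U(\mathfrak u)\mathfrak m,\qquad J\otimes H'=\operatorname{Ind}_{\mathfrak a+\mathfrak m}^{\mathfrak u}J,$$
and similarly for $H\otimes J'$. Therefore $X\otimes X'$ is cyclic, with defining relations $\mathfrak m$ and $\psi_\beta^2$ for $\beta\in\Psi$. These relations hold on $w$, by the definition of $V$ and by (6) with $j=0$. This proves the claim.

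**Step 4. Modulo the $\mathfrak u$-submodule generated by weight spaces of larger norm, each weight space $Y_\kappa$ has dimension at most one.**

By Step 3, $Y_\kappa$ has a basis $v_a\otimes v_{\kappa-a}$, where we now label extremal vectors by affine weights. It is indexed by
$$\mathcal E=\{a\in W_0\hat\lambda:\ a\le\hat\lambda,\ \ \kappa-a\in W_0\hat\mu,\ \ \kappa-a\le\hat\mu\}.$$
A minuscule orbit consists of the elements of least norm in its coset of $\mathbb ZR_0$. Coefficientwise maxima and minima in the simple roots of $R_0$ satisfy
$$|a\vee a'|^2+|a\wedge a'|^2\le|a|^2+|a'|^2 .$$
So both orbits are closed under $\vee$ and $\wedge$. Hence $\mathcal E$, if nonempty, has a greatest element $a^*$.

For $a\in\mathcal E\setminus\{a^*\}$, put $b=\kappa-a$. Write $\theta=a^*-a=\gamma_1+\dots+\gamma_k$ using as few positive roots of $R_0$ as possible. Then $(\gamma_i,\gamma_j)\ge0$, so
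$$-(a,\theta)=(b,\theta)=|\theta|^2/2\ge k .$$
Consequently $(a,\gamma_1)=-1$ and $(b,\gamma_1)=1$, and $a+\gamma_1\in\mathcal E$.

The vector $v_{a+\gamma_1}\otimes v_b\in Y$ has a weight of squared norm $|\kappa|^2+2$. The root vector of weight $-\gamma_1$ sends it to a combination of $v_a\otimes v_b$ and $v_{a+\gamma_1}\otimes v_{b-\gamma_1}$ with both coefficients nonzero. Iterating, we reach $a^*$.

**Step 5. The filtration.**

Call a vector a *descendant of order $r$* if it is obtained from $w$ by $r$ applications of Lemma 6 or its analogue. By (7), it has the form $v=\psi_Sw$ with $|S|=r$. It satisfies the relations of some $V(\lambda',\mu')$, where $(\lambda',\mu')$ satisfies (a) and $\hat\lambda'+\hat\mu'=\kappa_S$. Let $F^r$ be the submodule generated by the descendants of order $r$. Then $F^0=V$, and $F^r=0$ for large $r$.

We claim that $\psi_\beta v\in F^{r+1}$ for every $\beta\in R^+$ with $|(\lambda'-\mu',\beta)|=2$. Say the value is $2$. If $\lambda'-\beta$ is dominant, this holds by definition. Otherwise some $i$ has $(\lambda',\alpha_i)=0$ and $(\beta,\alpha_i)=1$. Condition (a) for $\beta-\alpha_i$ then forces $(\mu',\alpha_i)=0$. So $f_iv=0$ and $\psi_\beta v=\pm f_i\psi_{\beta-\alpha_i}v$. Induction on the height of $\beta$ proves the claim.

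By (F3), $v$ therefore generates a quotient of $D[\kappa_S]$ modulo $F^{r+1}$. In particular,
$$\text{every weight of }V/F^{r+1}\text{ has squared norm at most }N_r.\tag{8}$$

**Step 6. Injectivity.**

Each $\varphi(\psi_Sw)$ is a tensor product of extremal vectors. By (F5), a generic $\hat{\mathfrak g}$-map $p:\mathbb L\otimes\mathbb L\to L(\Lambda^{(r)})$ is nonzero on all of those with $|S|=r$. By norms, $p\varphi$ kills $F^{r+1}$. By (8), every $\psi_Sw$ with $|S|=r$ lies in $F^r$. So $p\varphi$ induces a surjection $F^r/F^{r+1}\to E_r$.

For each descendant $\psi_Sw$, Step 5 gives a section $s_S:D[\kappa_S]\to F^r/F^{r+1}$ of this surjection. Let $v_\kappa$ be an extremal vector as in Step 2. Both $s_S(v_\kappa)$ and $s_{S'}(v_\kappa)$ lie in the image of $Y_\kappa$, which has dimension at most one by Step 4 and (8). Both map to $v_\kappa$, so they are equal.

Thus the sections agree on pairwise intersections. By the common basis in (F4), they glue to a surjective section. Hence $F^r/F^{r+1}\cong E_r$, and $\varphi$ kills no element of $F^r\setminus F^{r+1}$. This proves Theorem 1(a) and the filtration in Theorem 2.

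**Step 7. Flags.**

If $\xi$ omits one of the values $\pm2$ on $R^+$, then Theorem 1(b), proved independently below, gives a flag.

Conversely, suppose a flag exists. By (F4) and inclusion–exclusion, $\operatorname{ch}E_r=\sum_\kappa c_\kappa\operatorname{ch}D[\kappa]$, with integers $c_\kappa$ and $\kappa$ in the orbit of $\Lambda^{(r)}$. The multiplicity of the weight $\Lambda^{(r)}$ shows that $\sum c_\kappa=1$.

Demazure characters are linearly independent, by triangularity in the norm and the Bruhat order. Different $r$ give different orbits. So the flag forces all $c_\kappa\ge0$.

Thus, if $\Psi\neq\emptyset$, then $E_1$ is a single Demazure module, necessarily some $D[\kappa_{\{\beta_0\}}]$. By Step 2, $\tilde\beta\ge\tilde\beta_0$ for all $\beta\in\Psi$. But if $\xi$ takes both values $\pm2$ on $R^+$, it takes them on two distinct simple roots of $R_0$, a contradiction. ∎

## 5. Proof of Theorem 1(b)

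**Step 1. $D$ is of Bott–Samelson type.**

Let $u\mathbf a$ and $uz\mathbf a$ be the alcoves containing $\mu-\epsilon\rho$ and $\lambda+\epsilon\rho$. The walls between $\mathbf a$ and $u\mathbf a$ are $(\cdot,\alpha)=k$ with $\alpha\in R^+$ and $0\le k<(\mu,\alpha)$. By (b) they also separate $\mathbf a$ from $uz\mathbf a$. Hence $\ell(uz)=\ell(u)+\ell(z)$, and $\hat\mu=u\Lambda$, $\hat\lambda=uz\Lambda'$ with $\Lambda,\Lambda'$ dominant.

In this situation two results are known.

- $D^*=H^0(Z,\mathcal L)$. Here $Z$ is the Bott–Samelson variety of a reduced word for $u$ followed by one for $z$. It maps onto the orbit closure of $[v_\lambda\otimes v_\mu]$, and $\mathcal L$ is the pullback of $\mathcal O(1)$. Equivalently, $D$ is the Demazure functor of $u$ applied to $v_\Lambda\otimes D[z\Lambda']$ [Ma, LLM].
- The module $v_\Lambda\otimes D[z\Lambda']$ has a Demazure flag, and Demazure functors preserve Demazure flags ([J2]; see [N, §4]).

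So $D$ has a level two Demazure flag. Applying the functor of the longest element of the finite Weyl group, which fixes $D$, makes the flag $\mathfrak g[t]$-stable.

**Step 2. Injectivity on certain subspaces.**

Let $\mathfrak k\subset\mathfrak g[t]$ be the stabilizer of $\mathbb Cv_\lambda$, and let $\mathfrak g_i\cong\mathfrak{sl}_2$ correspond to $\alpha_i$. We show that $\varphi$ is injective on $F=U(\mathfrak k)w$, and on $F_i=U(\mathfrak g_i[t])F$ whenever $l_{\alpha_i}>0$.

Grade $\mathfrak k$ by $\deg(\mathfrak g_\theta\otimes t^k)=k+(\lambda,\theta)\ge0$. By (b), the ideal of positive degree kills $w$, and hence kills $F$. So $F$ is generated over the copy of $\mathfrak n^-$ spanned by the $f_{\alpha,l_\alpha}$. The relations (F6) for the weight $\mu-\lambda$ hold on $w$: they are defining relations, or the analogue of (6) with $j=0$. Since $\varphi(F)$ is the corresponding finite Demazure module, $\varphi$ is injective on $F$.

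Next, $\varphi(F)$ has a basis of vectors $v_\lambda\otimes v_y$ for which $\zeta=y-\lambda$ lies in the Weyl orbit of $\mu-\lambda$ and satisfies $(\zeta,\alpha)\le1$ on $R^+$. Indeed, $f_{\beta,l_\beta}$ kills such a vector unless $(\zeta,\beta)=1$, and then it replaces $\zeta$ by $s_\beta\zeta=\zeta-\beta$. The inequalities persist: either $s_\beta\alpha>0$, or else $(\alpha,\beta)>0$.

Therefore the part of $F$ with finite weights in a given coset of $\mathbb Z\alpha_i$, if nonzero, is spanned by one basis vector $v$ together with $f_{i,l_{\alpha_i}}v$. If $\varphi(v)=v_\lambda\otimes v_y$, then $v$ satisfies the relations of the $\mathfrak{sl}_2$-module $V(l_{\alpha_i},(y,\alpha_i))$, and $\varphi(v)$ generates $D(l_{\alpha_i},(y,\alpha_i))$. The known $\mathfrak{sl}_2$ case [KM] gives injectivity on $U(\mathfrak g_i[t])v$. Different cosets are independent, so $\varphi$ is injective on $F_i$.

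**Step 3. Sections have no poles.**

Let $\mathcal K=G(\mathbb C[t]/t^N)$, with $G$ simply connected and $N$ large. Let $\mathcal K_i$ be its subgroup attached to $\mathfrak g_i$. Put
$$Gr_\lambda=\mathcal K[v_\lambda],\qquad O=\mathcal K([v_\lambda],[v_\mu])\subset Gr_\lambda\times Gr_\mu .$$
The stabilizer of the base point of $O$ is connected: its image in $G$ is parabolic and the kernel is unipotent. Its Lie algebra preserves $\mathbb Cw$. So each $s\in V^*$ defines a section of $\mathcal O(1)$ on $O$, and this section determines $s$.

It suffices to show that $s$ is regular on the normalization $\tilde X$ of $\overline O$. It then pulls back to an element of $H^0(Z,\mathcal L)=D^*$, so $\varphi^*$ is surjective.

Let $\xi^+$ be the dominant conjugate of $\xi$. Then $\dim O=\sum_{\alpha>0}n_\alpha=(\rho,\lambda+\mu+\xi^+)$. The closure $\overline O$ lies in the convolution variety $\overline{Gr}_\mu\tilde\times\overline{Gr}_{\xi^+}$. By semismallness of convolution [MV, Lemma 4.4], the part of $\overline O$ whose first coordinate lies in $Gr_{\lambda'}$ has dimension at most $(\rho,\lambda'+\mu+\xi^+)$. So every prime divisor of $\tilde X$ lies generically over $Gr_\lambda$, or over $Gr_{\lambda-\alpha_i}$ with $l_{\alpha_i}\ge2$.

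For such $i$, consider the action map
$$\mathcal K\times\big(\mathcal K_i[v_\lambda]\cup\mathcal K_i[v_{\lambda-\alpha_i}]\big)\longrightarrow Gr_\lambda\cup Gr_{\lambda-\alpha_i}.$$
The source is irreducible. The map is surjective and equidimensional, because the smaller orbit has codimension two on both sides. The target is normal, being open in a Schubert variety. By Chevalley's criterion (EGA IV, 14.4.4), the map is universally open.

Base change to $\tilde X$, where $O$ is dense. It follows that every point over $Gr_{\lambda-\alpha_i}$ has a $\mathcal K$-translate in the closure of $O_i$, the part of $O$ over $\mathcal K_i[v_\lambda]$. Similarly, every point over $Gr_\lambda$ has a translate in the closure of the fibre $O_0$ of $O$ over $[v_\lambda]$.

The cones over $O_0$ and $O_i$ span $F$ and $F_i$ in $V$. By Step 2, on each of these subvarieties every element of $V^*$ agrees with an element of $D^*$, which is a regular section.

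Suppose $s$ has a polar divisor. At a general point of it, $1/s$ is regular and vanishes, in a local trivialization. After translating the point and $s$, we may assume that the point lies in the closure of $O_0$ or of some $O_i$. On that subvariety, near the point, $s'\cdot(1/s)=1$ for a regular section $s'$. This is impossible, since the product vanishes at the point. ∎

## 6. Proof of Corollary 4

Put $\lambda=\sum_{I_0}c_i\omega_i$ and $\mu=\sum_{I_1}c_i\omega_i$. Solving for the standard coordinates of $\xi$, starting from the spin nodes, gives two possibilities.

- All $\xi_a=\pm\frac12$.
- All $\xi_a\in\{0,\pm1\}$ and $\xi_n=0$. Both signs occur only when $c_{n-2}=2$, and then $\xi_{n-2}=-\xi_{n-1}=\pm1$.

So (a) holds. If no $c_i$ equals $2$, then $\xi$ omits one of the values $\pm2$ on $R^+$. The same is true if only $c_{n-2}$ equals $2$, since then $\xi_a\in\{0,\xi_{n-2}\}$ for $a<n-2$. If two of the $c_i$ equal $2$, then $\xi$ takes both values on simple roots. The flag criterion now follows from Theorem 2.

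Let $L$ be the quantum module and $\bar L$ its graded limit, a quotient of $W(\sigma)$ with generator $\bar v$. The simple modules attached to the $I_0$ and $I_1$ parts of the monomial are tensor products of fundamental modules, with graded limits $W(\lambda)$ and $W(\mu)$. The module $L$ embeds in their tensor product, taken in a suitable order [C, FL]. As in [CDM, §3], [Mo] then gives a surjection $\bar L\to D$. By Theorem 1, it remains to show $f_{\alpha,n_\alpha}\bar v=0$ for all $\alpha\in R^+$.

*Suppose $\alpha$ lies in a connected subdiagram $J$ of type $A$.* On $J$, the support of $c$ is an interval $[p,q]$, and $c_i=2$ on a subinterval $[p',q']$. Either may be empty. Split $c|_J$ as a sum of two indicator functions:

- those of $[p,q]$ and $[p',q']$, if $[p',q']$ has an even number of nodes;
- those of $[p,q']$ and $[p',q]$ otherwise.

Let $\nu_1,\nu_2$ be the corresponding sums of fundamental weights. If an interval meets both pieces in an odd number of nodes, the endpoints of the two intersections lie in the same part of the bipartition. Hence
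$$\lceil(\nu_1,\theta)/2\rceil+\lceil(\nu_2,\theta)/2\rceil=n_\theta$$
for every positive root $\theta$ of $J$. So the fusion product of $D_2(\nu_1)$ and $D_2(\nu_2)$ is a quotient of $V_J$, where the subscript denotes the corresponding module for $\mathfrak g_J$.

The simple module $L_J$ is a subquotient of the tensor product of the two type $A$ modules attached to these intervals. By [BCM], their dimensions are $\dim D_2(\nu_1)$ and $\dim D_2(\nu_2)$. Using Theorem 1 for $\mathfrak g_J$, we get
$$\dim U(\mathfrak g_J[t])\bar v=\dim L_J\le\dim V_J=\dim D_J .$$
So the surjection $U(\mathfrak g_J[t])\bar v\to D_J$ is an isomorphism, and $f_{\alpha,n_\alpha}\bar v=0$.

*The remaining roots are $\alpha=\epsilon_a+\epsilon_b$ with $a<b<n$ and $a\le n-3$.* It suffices to write $\alpha=\theta+\theta'$ with positive roots on which $\xi$ does not have opposite signs. Then $n_\alpha=n_\theta+n_{\theta'}$, and induction on height applies.

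If $\pm\xi_n$ lies weakly between $\xi_a$ and $-\xi_b$, use $(\epsilon_a\mp\epsilon_n)+(\epsilon_b\pm\epsilon_n)$. Otherwise $\xi_a=-\xi_b=\pm1$. Choose $k\in\{n-2,n-1\}$ with $\xi_k=\xi_a$, and use $(\epsilon_a-\epsilon_k)+(\epsilon_k+\epsilon_b)$. ∎
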